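\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}
\usepackage{sectsty}
\sectionfont{\large\centering}
\subsectionfont{\normalsize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corDp}{Corollary D$'$}
\newtheorem*{corDpp}{Corollary D$''$}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
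\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\s}{\sigma}
\newcommand{\md}{\rightsquigarrow}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{\textbf{\Large A spectral proof that Popa factors have disconnected model spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin proved that every infinite residually finite group with property~(T) has a sofic approximation for which the Popa factor of a Bernoulli shift has disconnected model spaces. It follows that this factor is not Bernoulli. This paper gives a short proof of his theorem. Each model determines a twisted Laplacian. Its least eigenvalue is zero for one good model and bounded below for another, and there is an intermediate value that it cannot take on good models. No cohomology or cocycle rigidity is needed. We also include short proofs of the general facts that lead from this theorem to non-Bernoullicity.
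\end{abstract}

\noindent MSC(2020): 37A35 (primary), 22D55, 37A15, 05C50 (secondary)

\vspace{7pt}

\noindent Keywords: Sofic group, model spaces, Popa factor, property (T), twisted Laplacian

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a countable group with a sofic approximation $\Sigma=(\s_n:G\to\mathrm{Sym}(V_n))_{n\ge1}$. A \textbf{$G$-system} is a measure-preserving action of $G$ on a standard probability space. Any such system can be presented as a shift-invariant measure $\mu$ on $\X^G$ with $\X$ compact. The labelings of $V_n$ by $\X$ whose local statistics are close to $\mu$ are then called its `good models'.

Bowen's sofic entropy~\cite{Bow10} measures how many good models there are. In~\cite{Aus}, Austin asked instead whether one can travel from any good model to any other by small steps through good models. When this is possible, the system has `connected model spaces rel $\Sigma$' (Definition~\ref{dfn:conn}). He established three general facts about this property. The first involves the `model-surjective' factor maps, along which good models can be lifted (Definition~\ref{dfn:surj}).

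\begin{thmA}
Connectedness of model spaces rel $\Sigma$ passes to the target of any factor map which is model-surjective rel $\Sigma$. It is an isomorphism-invariant of $G$-systems, independent of the presentation and metric used to define it.
\end{thmA}

\begin{thmB}
Connectedness of model spaces rel $\Sigma$ passes to the limit of an inverse sequence of $G$-systems.
\end{thmB}

\begin{thmC}
Every Bernoulli $G$-system has connected model spaces rel every $\Sigma$.
\end{thmC}

His main result is an example in which connectedness fails. Let $\bbT$ be the unit circle in $\mathbb{C}$, with Haar probability measure $m$. The \textbf{Popa factor} of the Bernoulli shift $(\bbT^G,m^{\times G})$ is its quotient by the subgroup of constant functions $G\to\bbT$.

\begin{thmD}
Let $G$ be infinite and residually finite, with Kazhdan's property~(T). For a suitable sofic approximation $\Sigma$ to $G$, the Popa factor fails to have connected model spaces rel $\Sigma$.
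\end{thmD}

(That $G$ is infinite is also the standing assumption in~\cite[Subsection 6.2]{Aus}.) By Theorems A and C, the Popa factor of such a group is not Bernoulli, something that cannot happen for amenable groups~\cite{OW}. Non-Bernoullicity was first proved, for a wider class of groups, by Popa's computation of cohomology groups~\cite{Pop}, following~\cite{PS}. Theorem D has two further consequences, which~\cite{Aus} credits to Seward.

\begin{corDp}
For $G$ as in Theorem D, the Popa factor is not an inverse limit of Bernoulli systems.
\end{corDp}

\begin{corDpp}
For $G$ as in Theorem D, no product of the Popa factor with another $G$-system is Bernoulli.
\end{corDpp}

The purpose of this paper is to give a simpler proof of Theorem D. The proof in~\cite{Aus} follows the Hamming distance from a model to the group of coboundaries. It starts from the Schmidt--Zimmer theorem that small cocycles are coboundaries~\cite{Sch,Zim}, and extends this to near-cocycles using the Glasner--Weiss theorem on limits of ergodic measures~\cite{GW}. It then supplies models using Shapiro's Lemma and the theory of quenched convergence from~\cite{AusAdd}.

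Here we follow an eigenvalue instead. A model $\ba$ for the Popa factor labels the edges of a Schreier graph by unit complex numbers, and so defines a twisted Laplacian. Let $\lambda(\ba)$ be its least eigenvalue. For a constant $\kappa>0$ supplied by property (T), we show that
\begin{itemize}
\item no sufficiently good model has $\lambda=\kappa$;
\item some good models have $\lambda=0$, and others have $\lambda\ge2\kappa$.
\end{itemize}
Since $\lambda$ is a continuous function on a torus, the Intermediate Value Theorem finishes the proof. The first point needs only the definition of property (T), the triangle inequality and a limit of Hilbert spaces. The second needs only Chebyshev's Inequality. None of the results listed in the previous paragraph is used. The proof is in Section~\ref{sec:popa}, which can be read directly after Section~\ref{sec:models}.

Several ingredients come from earlier work. The sofic approximation is Austin's, and so is the plan of separating the models that come from trivial and nontrivial characters. Twisting a permutation representation by circle-valued labels is the basis of the Schmidt--Zimmer argument. The comparison of a function with its modulus is the classical diamagnetic inequality. Bandeira, Singer and Spielman~\cite{BSS} combine it with expansion to round eigenvectors of connection Laplacians, and Step 1 of Proposition~\ref{prop:gap} is a crude form of that idea. Spectral gaps for almost representations of Kazhdan groups are studied in~\cite{MY}, with errors measured in operator norm. Our errors are small only on average, so such results do not apply directly.

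To make the applications self-contained, Sections~\ref{sec:A}--\ref{sec:C} prove Theorems A--C. These proofs are streamlined versions of Austin's: they do without almost Lipschitz approximations and exponential concentration. Bowen~\cite{Bow22} has extended Theorems A and C to higher-dimensional homological invariants.

\section{Models and paths between them}\label{sec:models}

\subsection{Model sequences}

Recall what it means for $\Sigma$ to be a sofic approximation. The sets $V_n$ are finite with $|V_n|\to\infty$, and for fixed $g,h\in G$, all but $o(|V_n|)$ points $v\in V_n$ satisfy $\s_n^g\s_n^hv=\s_n^{gh}v$ and, if $g\ne h$, also $\s_n^gv\ne\s_n^hv$.

An \textbf{alphabet} is a compact metric space $(\X,d)$, scaled to have diameter at most $1$. A product of two alphabets carries the average of their metrics. The group acts on $\X^G$ by $(S^gx)_h=x_{hg}$, and a \textbf{process} is an invariant Borel probability measure $\mu$ on $\X^G$. A function on $\X^G$ is \textbf{$F$-local} if it depends only on the coordinates in the finite set $F\subseteq G$. Convergence and neighbourhoods of measures refer to the weak$^\ast$ topology, which is compact and metrizable.

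For $\bx,\bx'\in\X^{V_n}$ and $v\in V_n$, put
\[
\Pi_v\bx:=(x_{\s_n^gv})_{g\in G},\qquad
P_{\bx}:=\frac1{|V_n|}\sum_{v}\delta_{\Pi_v\bx},\qquad
d_n(\bx,\bx'):=\frac1{|V_n|}\sum_{v}d(x_v,x'_v).
\]
The \textbf{model space} attached to a neighbourhood $\calO$ of $\mu$ is
\[\Omega(\calO,\s_n):=\{\bx\in\X^{V_n}:\ P_\bx\in\calO\}.\]
A \textbf{model sequence} for $\mu$ is a sequence $\bx_n\in\X^{V_n}$, indexed by an infinite subset of $\bbN$, such that $P_{\bx_n}\to\mu$. We write this as $\bx_n\md\mu$. Sequences that appear together have the same index set.

\begin{lem}\label{lem:perturb}
If $\bx_n\md\mu$ and $d_n(\bx_n,\bx'_n)\to0$, then $\bx'_n\md\mu$.
\end{lem}

\begin{proof}
If $|\varphi(x)-\varphi(x')|\le L\sum_{g\in F}d(x_g,x'_g)$ for some $L$ and finite $F$, then the integrals of $\varphi$ against $P_{\bx_n}$ and $P_{\bx_n'}$ differ by at most $L|F|d_n(\bx_n,\bx'_n)$. Such functions are dense in $C(\X^G)$, by the Stone--Weierstrass Theorem.
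\end{proof}

Our random constructions rest on one estimate.

\begin{lem}\label{lem:var}
Let $F\subseteq G$ be finite and let $(\omega_v)_{v\in V_n}$ be independent random variables. Suppose that each $Y_v$ is a $[-1,1]$-valued function of $(\omega_{\s_n^gv})_{g\in F}$. Then $|V_n|^{-1}\sum_vY_v$ has variance at most $|F|^2/|V_n|$.
\end{lem}

\begin{proof}
The variables $Y_v$ and $Y_{v'}$ are independent unless $\s_n^gv=\s_n^hv'$ for some $g,h\in F$. For each $v$ this happens for at most $|F|^2$ points $v'$.
\end{proof}

\subsection{Connectedness}

A \textbf{$\delta$-path} is a finite list of points in which consecutive entries are at distance less than $\delta$. The following is~\cite[Definition 2.5]{Aus} in our notation.

\begin{dfn}\label{dfn:conn}
A process $\mu$ has \textbf{connected model spaces rel $\Sigma$} if, whenever $\bx_n\md\mu$ and $\by_n\md\mu$, there are numbers $\delta_n\to0$ and $\delta_n$-paths $\gamma_n$ from $\bx_n$ to $\by_n$ such that every choice of points $\bz_n\in\gamma_n$ is a model sequence for $\mu$.
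\end{dfn}

By a diagonal argument, the requirement on $\bx_n$ and $\by_n$ is equivalent to this:
\begin{quote}
$(\ast)$\quad For each $\delta>0$ and each neighbourhood $\calO$ of $\mu$, there is a $\delta$-path from $\bx_n$ to $\by_n$ inside $\Omega(\calO,\s_n)$ once $n$ is large enough.
\end{quote}

\section{Factor maps and Theorem A}\label{sec:A}

Let $\Phi:(\X^G,\mu)\to(\Y^G,\nu)$ be a factor map of processes. Its \textbf{graph joining} is the process $\mu_\Phi:=(\mathrm{id},\Phi)_\ast\mu$ with alphabet $\X\times\Y$.

\begin{dfn}[{\cite[Definition 3.1]{Aus}}]\label{dfn:surj}
The map $\Phi$ is \textbf{model-surjective rel $\Sigma$} if for every $\by_n\md\nu$ there is a sequence $\bx_n$ with $(\bx_n,\by_n)\md\mu_\Phi$.
\end{dfn}

\begin{lem}\label{lem:push}
Every factor map $\Phi$ has the following properties.
\begin{enumerate}
\item If $\bx_n\md\mu$, then there is a sequence $\by_n$ with $(\bx_n,\by_n)\md\mu_\Phi$.
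\item If $(\bx_n,\by_n)\md\mu_\Phi$, $(\bx'_n,\by'_n)\md\mu_\Phi$ and $d_n(\bx_n,\bx'_n)\to0$, then $d_n(\by_n,\by'_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)\quad The local Borel sets with $\mu$-null boundary form an algebra. It generates the Borel $\s$-algebra, since it contains $\{x:\ d(x_g,p)<r\}$ for all $g$ and $p$ and all but countably many $r$. Hence $x\mapsto\Phi(x)_e$ is a limit in measure of local maps $\psi:\X^G\to\Y$ which are continuous at $\mu$-almost every point.

For such a $\psi$, put $\Psi(x):=(\psi(S^gx))_{g\in G}$ and $\by_n:=(\psi(\Pi_v\bx_n))_{v\in V_n}$. The map $\Psi$ is also continuous $\mu$-almost everywhere, so $(\mathrm{id},\Psi)_\ast P_{\bx_n}\to\mu_\Psi$. Since $\Sigma$ is sofic and $\psi$ is local, $\Pi_v\by_n$ and $\Psi(\Pi_v\bx_n)$ agree on any given finite subset of $G$ for all but $o(|V_n|)$ points $v$. Therefore $(\bx_n,\by_n)\md\mu_\Psi$. As $\psi$ tends to $\Phi(\cdot)_e$ in measure, $\mu_\Psi$ tends to $\mu_\Phi$, so a diagonal argument gives the result.

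(2)\quad Lemma~\ref{lem:perturb} gives $(\bx_n,\by'_n)\md\mu_\Phi$. So every limit point of $P_{(\bx_n,\by_n,\by'_n)}$ is carried by the triples with $y=\Phi(x)=y'$. Consequently
\[d_n(\by_n,\by'_n)=\int d(y_e,y'_e)\dd P_{(\bx_n,\by_n,\by'_n)}\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\mu$ has connected model spaces and that $\Phi$ is model-surjective. Given $\by_n,\by'_n\md\nu$, lift them to model sequences $(\bx_n,\by_n)$ and $(\bx'_n,\by'_n)$ for $\mu_\Phi$. Join $\bx_n$ to $\bx'_n$ by paths $\gamma_n$ as in Definition~\ref{dfn:conn}.

Fix a metric for the weak$^\ast$ topology. For each $\bz\in\gamma_n$, use compactness to choose $\hat\bz\in\Y^{V_n}$ minimizing the distance from $P_{(\bz,\hat\bz)}$ to $\mu_\Phi$. Consider the list
\[(\bx_n,\by_n),\qquad (\bz,\hat\bz)\ \text{ for }\bz\in\gamma_n\text{ in order},\qquad(\bx'_n,\by'_n).\]
By Lemma~\ref{lem:push}(1) and minimality, any choice of one entry from each of these lists is a model sequence for $\mu_\Phi$. Apply Lemma~\ref{lem:push}(2) to the consecutive entries whose second coordinates are furthest apart: this largest distance tends to $0$. Thus the second coordinates form the required paths from $\by_n$ to $\by'_n$.

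Finally, if $\Phi$ is an isomorphism, then Lemma~\ref{lem:push}(1) for $\Phi^{-1}$ says that $\Phi$ is model-surjective. This includes the identity map between two choices of metric.
\end{proof}

\section{Inverse limits}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Present the $i$th system as a process with alphabet $(\X_i,d_{\X_i})$. The inverse limit is then a process $\mu$ with alphabet $\prod_i\X_i$, which we metrize by $\sum_i2^{-i}d_{\X_i}$. Its marginal $\mu_k$ on the first $k$ factors is isomorphic to the $k$th system, so has connected model spaces.

Let $\bx_n,\by_n\md\mu$, and let $\delta$ and $\calO$ be as in $(\ast)$. Take $k$ so large that $2^{-k}<\delta$ and that $\calO$ contains every measure whose marginal lies in a certain neighbourhood $\calO_k$ of $\mu_k$. For large $n$, move the first $k$ components of $\bx_n$ to those of $\by_n$ along a $\delta$-path in $\Omega(\calO_k,\s_n)$, leaving the other components alone. One more step, of size at most $2^{-k}$, reaches $\by_n$. This verifies $(\ast)$.
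\end{proof}

\section{Bernoulli systems}\label{sec:C}

\begin{lem}\label{lem:noise}
Let $\bx_n\md\mu$, let $\beta$ be a probability measure on an alphabet $\Z$, and let $\bz_n$ be random with law $\beta^{\times V_n}$. Then $P_{(\bx_n,\bz_n)}\to\mu\times\beta^{\times G}$ in probability.
\end{lem}

\begin{proof}
Let $\varphi:(\X\times\Z)^G\to[-1,1]$ be continuous and $F$-local, and set $Y_v:=\varphi(\Pi_v\bx_n,\Pi_v\bz_n)$. For all but $o(|V_n|)$ points $v$, the points $\s_n^gv$ with $g\in F$ are distinct, and then $Y_v$ has mean $\int\varphi(\Pi_v\bx_n,z)\dd\beta^{\times G}(z)$. So the mean of $\int\varphi\dd P_{(\bx_n,\bz_n)}$ tends to $\int\varphi\dd(\mu\times\beta^{\times G})$. Its variance tends to $0$ by Lemma~\ref{lem:var}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\nu$ be a probability measure on $\X$, and let $\bx_n,\by_n\md\nu^{\times G}$. Given $\delta>0$, choose an integer $k>1/\delta$, and let $\beta$ be the product of $\nu$ with the uniform measure on $\{1,\dots,k\}$. By Lemma~\ref{lem:noise} we can pick $(\bz_n,\bt_n)$ so that both $(\bx_n,\bz_n,\bt_n)$ and $(\by_n,\bz_n,\bt_n)$ are model sequences for $(\nu\times\beta)^{\times G}$.

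For $0\le j\le k$, let $\bx_n^j$ agree with $\bz_n$ where $\bt_n\le j$, and with $\bx_n$ elsewhere. It is obtained from $(\bx_n,\bz_n,\bt_n)$ by applying to each coordinate a continuous map which sends $\nu\times\beta$ to $\nu$. Hence $\bx_n^j\md\nu^{\times G}$. Also $\bx_n^0=\bx_n$, $\bx_n^k=\bz_n$ and $d_n(\bx_n^{j-1},\bx_n^j)\le1/k+o(1)$. Joining $\by_n$ to $\bz_n$ in the same way verifies $(\ast)$.
\end{proof}

\section{Spectral analysis of Popa factors}\label{sec:popa}

\subsection{Twisted Laplacians for property-(T) groups}

Let $G$ be as in Theorem D. We use property (T) in its standard form~\cite[Sections 1.1 and 1.3]{BHV}: there are a finite generating set $Q$ and a constant $c>0$ such that $\max_{s\in Q}\|\xi-\pi^s\xi\|\ge c\|\xi\|$ for every vector $\xi$ in every unitary representation $\pi$ of $G$ without nonzero invariant vectors. Put $\kappa:=c^2/2$.

Let $\bbF$ be the free group on $Q$, and let $R$ be the kernel of $\bbF\to G$. A unitary representation $\pi$ of $\bbF$ has the Laplacian
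\[\Delta_\pi:=\sum_{s\in Q}(I-\pi^s)^\ast(I-\pi^s),\qquad\text{so that}\quad\langle\Delta_\pi\xi,\xi\rangle=\sum_{s\in Q}\|\xi-\pi^s\xi\|^2.\]
Its kernel consists of the invariant vectors. If $\pi$ factors through $G$, then
\begin{equation}\label{eq:T}
\langle\Delta_\pi\xi,\xi\rangle\ge2\kappa\cdot\mathrm{dist}(\xi,\ker\Delta_\pi)^2 .
\end{equation}
In that case $\Delta_\pi$ has no eigenvalue in $(0,2\kappa)$.

As in~\cite{Aus}, we present the Popa factor with alphabet $\bbT^Q$, metrized by normalized arc length. Define
\[\Phi:\bbT^G\to\bbT^{Q\times G},\qquad\Phi(\theta)(s,g):=\theta_{sg}\ol{\theta_g}.\]
This is a continuous homomorphism, it commutes with the shift, and its kernel is the group of constant functions. So the process $\mu:=\Phi_\ast m^{\times G}$ is isomorphic to the Popa factor.

Regard $a\in\bbT^{Q\times G}$ as putting the label $a(s,g)$ on the edge from $g$ to $sg$, and the conjugate label on the reversed edge. A word $w\in\bbF$, read from right to left, describes a walk starting at $e$. Let $A_w(a)$ be the product of the labels along this walk. The function $A_w$ is continuous. For $a=\Phi(\theta)$ the product telescopes, so
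\begin{equation}\label{eq:flat}
A_w=1\quad\text{on the image of }\Phi\text{ whenever }w\in R.
\end{equation}

Now let $G$ act transitively on a finite set $V$, and form $L^2(V)$ using the uniform probability measure. Any $\ba\in\bbT^{Q\times V}$ defines a unitary representation $U_\ba$ of $\bbF$ on $L^2(V)$ by
\[(U_\ba^sf)(sv):=a(s,v)f(v)\qquad(s\in Q,\ v\in V).\]
Composing these operators gives $(U_\ba^wf)(wv)=A_w(\Pi_v\ba)f(v)$ for all $w\in\bbF$. In particular,
\begin{equation}\label{eq:mult}
\text{if }w\in R,\text{ then }U_\ba^w\text{ is multiplication by }v\mapsto A_w(\Pi_v\ba).
\end{equation}
Write $\Delta_\ba$ for the Laplacian of $U_\ba$, and $\lambda(\ba)$ for its least eigenvalue. The matrix $\Delta_\ba$ is Hermitian and depends continuously on $\ba$, so $\lambda$ is continuous on the torus $\bbT^{Q\times V}$.

\begin{prop}\label{prop:gap}
Suppose that each $\s_n$ is a transitive action of $G$. There is no model sequence $\bc_n\md\mu$ such that $\kappa$ is an eigenvalue of every $\Delta_{\bc_n}$.
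\end{prop}

\begin{proof}
Suppose that there is one. Choose $f_n\in L^2(V_n)$ with $\|f_n\|=1$ and $\Delta_{\bc_n}f_n=\kappa f_n$, and write $f_n=|f_n|u_n$ with $u_n:V_n\to\bbT$.

\vspace{7pt}

\emph{Step 1: $f_n$ is correlated with $u_n$.}\quad Let $\rho$ be the untwisted permutation representation on $L^2(V_n)$. It is a representation of $G$, and by transitivity its invariant vectors are the constants. The triangle inequality gives
\[\big||f_n|(sv)-|f_n|(v)\big|\le\big|f_n(sv)-c_n(s,v)f_n(v)\big|.\]
Combining this with~\eqref{eq:T} for $\rho$, we find that
\[2\kappa\big(1-\langle|f_n|,1\rangle^2\big)\le\big\langle\Delta_\rho|f_n|,|f_n|\big\rangle\le\langle\Delta_{\bc_n}f_n,f_n\rangle=\kappa.\]
Therefore $\langle f_n,u_n\rangle=\langle|f_n|,1\rangle\ge1/\sqrt2$.

\vspace{7pt}

\emph{Step 2: passing to a limit.}\quad Fix a non-principal ultrafilter $\omega$ on the index set. Take the norm-bounded sequences $\xi_n\in L^2(V_n)$ with the inner product $\lim_\omega\langle\xi_n,\eta_n\rangle$, and let $\calH$ be the Hilbert space obtained by dividing out null vectors and completing. The representations $U_{\bc_n}$, acting termwise, define a unitary representation $\pi$ of $\bbF$ on $\calH$. The vectors $f:=(f_n)$ and $u:=(u_n)$ satisfy $\Delta_\pi f=\kappa f$ and $\langle f,u\rangle\ne0$.

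Let $\calK\subseteq\calH$ be the closed subspace of vectors fixed by $R$. Because $R$ is normal, $\calK$ is $\pi$-invariant, and the representation on it factors through $G$. Moreover $u\in\calK$: for $w\in R$, equations~\eqref{eq:mult} and~\eqref{eq:flat} and the fact that $|u_n|=1$ give
\[\|U_{\bc_n}^wu_n-u_n\|^2=\int|A_w-1|^2\dd P_{\bc_n}\longrightarrow\int|A_w-1|^2\dd\mu=0.\]
So the orthogonal projection of $f$ onto $\calK$ is nonzero. The projection operator commutes with $\pi$, and hence $\kappa$ is an eigenvalue of $\Delta_\pi$ on $\calK$. This contradicts~\eqref{eq:T}.
\end{proof}

\begin{rmk}
The relations of $G$ hold for $U_{\bc_n}$ only on average over $V_n$, so $\pi$ need not factor through $G$ on the whole of $\calH$. The role of Step 1 is to stop $f_n$ from concentrating on the few vertices where the relations fail badly.
\end{rmk}

\subsection{Proof of Theorem D}

We use the sofic approximation of~\cite[Lemma 6.4]{Aus}, which is built as follows. Since $G$ is infinite and residually finite, it has a strictly decreasing sequence of finite-index normal subgroups $N_n$ with trivial intersection. Let $H_n$ be generated by $N_{n+1}$ and one element of $N_n\setminus N_{n+1}$. Then $H_n/N_{n+1}$ is a nontrivial cyclic group, so there is a nontrivial homomorphism $H_n\to\bbT$.

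Let $\s_n$ be the action of $G$ on $V_n:=G/H_n$. An element which fixes a point of $V_n$ is conjugate into $H_n\le N_n$, and so lies in $N_n$. Thus each $g\ne e$ has no fixed points once $n$ is large, and $\Sigma:=(\s_n)_{n\ge1}$ is a sofic approximation.

\begin{lem}\label{lem:ends}
There are model sequences $\ba_n,\bb_n\md\mu$ with $\lambda(\ba_n)=0$ and $\lambda(\bb_n)\ge2\kappa$ for every $n\geq 1$.
\end{lem}

\begin{proof}
For each $n$, let $\chi:H_n\to\bbT$ be a homomorphism. Choose $\theta\in\bbT^G$ at random subject to
\[\theta_{gh}=\theta_g\chi(h)\qquad(g\in G,\ h\in H_n),\]
by giving it independent values with law $m$ on a set of coset representatives. The formula
\[a(s,gH_n):=\theta_{sg}\ol{\theta_g}\]
does not depend on the representative $g$. It defines a random $\ba\in\bbT^{Q\times V_n}$ such that $\Pi_{gH_n}\ba=\Phi(S^g\theta)$.

\vspace{7pt}

\emph{Step 1: the eigenvalue.}\quad By~\eqref{eq:flat} and~\eqref{eq:mult}, $U_\ba$ factors through $G$. A function $f\in L^2(V_n)$ is $U_\ba$-invariant exactly when $g\mapsto f(gH_n)\ol{\theta_g}$ is invariant under left multiplication by $Q$, that is, constant. A nonzero such $f$ exists if and only if $\theta$ is constant on each coset, which means that $\chi=1$. Hence $\lambda(\ba)=0$ if $\chi=1$, and~\eqref{eq:T} gives $\lambda(\ba)\ge2\kappa$ if $\chi\ne1$.

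\vspace{7pt}

\emph{Step 2: the empirical distribution.}\quad Let $\varphi:\bbT^{Q\times G}\to[-1,1]$ be local and continuous, and choose $F$ so that $\varphi\circ\Phi$ is $F$-local. For $v=gH_n$, the variable $Y_v:=\varphi(\Pi_v\ba)$ is a function of $(\theta_{kg})_{k\in F}$, and so of the random choices made in the cosets $kv$ for $k\in F$. For large $n$ these cosets are distinct for every $v$. Then $(\theta_{kg})_{k\in F}$ has law $m^{\times F}$, and $Y_v$ has mean $\int\varphi\dd\mu$. By Lemma~\ref{lem:var} and Chebyshev's Inequality, $\int\varphi\dd P_\ba\to\int\varphi\dd\mu$ in probability. Thus $P_\ba\to\mu$ in probability, and some sequence of outcomes is a model sequence.

\vspace{7pt}

Taking $\chi$ trivial for every $n$ gives $\ba_n$, and taking it nontrivial gives $\bb_n$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $\mu$ has connected model spaces rel $\Sigma$. Join $\ba_n$ to $\bb_n$ by $\delta_n$-paths $\gamma_n$ as in Definition~\ref{dfn:conn}. Fill in each step of $\gamma_n$ by moving every coordinate along a shortest arc of $\bbT$. This gives a continuous curve in $\bbT^{Q\times V_n}$ from $\ba_n$ to $\bb_n$, every point of which is within $\delta_n$ of a point of $\gamma_n$.

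By the Intermediate Value Theorem, this curve contains a point $\bc_n$ with $\lambda(\bc_n)=\kappa$. Lemma~\ref{lem:perturb} shows that $\bc_n\md\mu$, contrary to Proposition~\ref{prop:gap}.
\end{proof}

\subsection{Inverse limits and complemented factors}

Corollary D$'$ is immediate from Theorems A--D.

\begin{proof}[Proof of Corollary D$''$]
Suppose that $\mu\times\zeta$ is isomorphic to a Bernoulli process $\beta^{\times G}$ for some process $\zeta$. Then $\mu\times\zeta$ has connected model spaces, by Theorems A and C, and there is a factor map $\Psi$ from $\beta^{\times G}$ to $\zeta$.

Let $\bx_n\md\mu$. Lemma~\ref{lem:noise} extends it to a model sequence $(\bx_n,\by_n)$ for $\mu\times\beta^{\times G}$. Apply Lemma~\ref{lem:push}(1) to the factor map $(x,y)\mapsto\Psi(y)$ and then discard $\by_n$. This gives $\bz_n$ with $(\bx_n,\bz_n)\md\mu\times\zeta$. So the coordinate projection from $\mu\times\zeta$ to $\mu$ is model-surjective. By Theorem A, $\mu$ has connected model spaces rel every $\Sigma$, which contradicts Theorem D.
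\end{proof}

\end{document}
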